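# Multi-solitons of the half-wave maps equation and optimal confinement of their poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-solitons of the half-wave maps equation found by Berntson, Klabbers and Langmann are described by poles in the upper half plane, and the description is valid as long as no pole reaches the real line. We determine how close the poles can get. For given initial poles, we find the exact region that they can occupy at time $t$ as the spins vary: it is the set where an explicit Pick matrix fails to be positive definite. We also prove a lower bound on their heights that is independent of the soliton number. In units where the initial pole density is at most one, the optimal bound is asymptotic to $\sqrt{8\pi}\,t^{3/2}e^{-t}$. It also holds for solutions with infinitely many poles, which we construct without decay or periodicity assumptions. One such solution attains it at all large times, and its gradient grows exponentially.

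## 1 Introduction

Pole expansions convert many soliton equations into integrable particle systems in the complex plane. The distance from the particles to the real line is the smallest length scale of the wave. It is therefore important to know how fast this distance can shrink, particularly when the number of particles is large.

We study this question for the half-wave maps (HWM) equation [1, 2],

$$
\mathbf m_t=\mathbf m\wedge H\mathbf m_x,\qquad (H\mathbf m_x)(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\mathbf m(x')-\mathbf m(x)}{(x'-x)^2}\,dx', \tag{1.1}
$$

where $\mathbf m(x,t)\in S^2$. Written this way, the equation makes sense for all bounded smooth fields and includes the periodic case. Berntson, Klabbers and Langmann [3, Theorem 2.1] found solutions

$$
\mathbf m(x,t)=\mathbf m_\infty+i\sum_{j=1}^N\frac{\mathbf s_j(t)}{x-a_j(t)}-i\sum_{j=1}^N\frac{\bar{\mathbf s}_j(t)}{x-\bar a_j(t)} \tag{1.2}
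$$

whose poles and spins follow the spin Calogero–Moser (CM) equations

$$
\dot{\mathbf s}_j=-2\sum_{k\ne j}\frac{\mathbf s_j\wedge\mathbf s_k}{(a_j-a_k)^2},\qquad \ddot a_j=4\sum_{k\ne j}\frac{\mathbf s_j\cdot\mathbf s_k}{(a_j-a_k)^3}. \tag{1.3}
$$

The initial poles and spins are constrained by $\mathbf m^2=1$, and they fix the initial velocities. The theorem, like its periodic version [3, Theorem 3.1], applies at times when (i) all $a_j$ lie in the upper half plane $\mathbb C_+$ and (ii) $\mathbf m$ is differentiable. It was conjectured in [3, Remark 2.2] that (i) never fails.

Much has been learned since. Matsuno [4] analyzed the constrained dynamics, and Ohlmann [5] bounded the poles assuming that they stay separated or have distinct asymptotic velocities. Using their Lax pair [6] and an explicit formula, Gérard and Lenzmann proved that rational data give global smooth solutions, on the line [7] and on the circle [8]. This settles the conjecture. In [7] they also obtained bounds uniform in time, with constants depending on the solution, when the Lax operator has simple discrete spectrum. Global flows and soliton resolution at the energy regularity are established in [9, 10]. To our knowledge, none of these works identifies where the poles can go, or gives a bound on their heights that is uniform in $N$.

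Our results are as follows; see Theorems 2.2, 3.2 and 4.2 for precise statements. Fix distinct initial poles $a_1,\dots,a_N$ and a time $t>0$. As the spins vary, the closure of the set of poles at time $t$ consists of the segments $a_j+[-t,t]$ and all other $\alpha\in\mathbb C_+$ for which the matrix

$$
\left(i\,\frac{\rho(a_j-\alpha)+\overline{\rho(a_k-\alpha)}}{a_j-\bar a_k}\right)_{j,k=1}^N,\qquad \rho(z)=\sqrt{\frac{z+t}{z-t}},\quad \operatorname{Re}\rho>0, \tag{1.4}
$$

is not positive definite.

Next, suppose that the initial *pole density* $K(x)=\sum_j2\operatorname{Im}a_j/|x-a_j|^2$ is at most $K_0$, and put $\tau=K_0|t|$. Then every pole at time $t$ satisfies

$$
K_0\operatorname{Im}a(t)\ge e^{-1-\tau},\qquad K_0\operatorname{Im}a(t)\ge(1-o(1))\sqrt{8\pi}\;\tau^{3/2}e^{-\tau}\quad(\tau\to\infty), \tag{1.5}
$$

uniformly in $N$ and in the spins. The exponent, the power and the constant in the second bound are all optimal. Both bounds also hold for periodic multi-solitons and for $N=\infty$.

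Section 2 constructs solutions with arbitrarily many poles. Section 3 derives (1.4), and Section 4 treats (1.5). Section 5 lists some remaining questions, and Appendix A supplies the details of the proofs.

**Notation.** We write $\mathcal H^p$ for the scalar or vector Hardy spaces of $\mathbb C_+$, $\Pi_+$ for the projection of $L^2$ onto $\mathcal H^2$, and $\mathcal H^2_-$ for its kernel. The Pauli matrices are $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$. A scalar or $2\times2$ matrix function is *meromorphic inner* if it is analytic near $\mathbb C_+\cup\mathbb R$, contractive on $\mathbb C_+$, and unitary on $\mathbb R$.

A scalar such function $\Delta$ is $e^{icz}$, $c\ge0$, times a Blaschke product with zeros $a_j$. Its density is

$$
K(x)=|\Delta'(x)|=c+\sum_j\frac{2\operatorname{Im}a_j}{|x-a_j|^2}.
$$

Elements of $\mathcal M_\Delta=\{\psi\in\mathcal H^2:\Delta\bar\psi\in\mathcal H^2\}$ are meromorphic in $\mathbb C$, and $|\psi(x)|^2\le K(x)\|\psi\|^2/2\pi$ on $\mathbb R$. See [11, 12] for the standard function theory that we use.

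## 2 Solutions with arbitrarily many poles

We describe the initial data (Section 2.1) and then evolve them (Section 2.2).

### 2.1 Initial data

Call $\mathbf m_0:\mathbb R\to S^2$ *admissible* if $\Delta\mathbf m_0\in\mathcal H^\infty$ for some scalar meromorphic inner function $\Delta$. For (1.2) one can take $\Delta=\prod_j(z-a_j)/(z-\bar a_j)$. For the periodic multi-solitons of period $\pi/\kappa$ one can take $\Delta=\prod_j\sin\kappa(z-a_j)/\sin\kappa(z-\bar a_j)$. In general, admissible data have infinite energy and no limit at infinity.

Put $U_0=-\mathbf m_0\cdot\boldsymbol\sigma$. We look for a factorization

$$
U_0=\Psi_0\sigma_3\Psi_0^*\quad\text{on }\mathbb R \tag{2.1}
$$

with $\Psi_0$ meromorphic inner, and we set $\mathcal M=\mathcal H^2\ominus\Psi_0\mathcal H^2$. We call $\Psi_0$ *minimal* if no nonzero $f\in\mathcal M$ satisfies $U_0f=f$ or $U_0f=-f$.

**Lemma 2.1.** *If $\Delta\mathbf m_0\in\mathcal H^\infty$, then (2.1) holds with a minimal $\Psi_0$ whose determinant divides $\Delta$. The minimal factor is unique up to multiplication on the right by a constant diagonal unitary matrix.*

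The proof is in Appendix A.1. Conversely, every meromorphic inner $\Psi_0$ defines an admissible datum through (2.1). From now on $\Delta=\det\Psi_0$. Since $\Delta\mathcal H^2\subset\Psi_0\mathcal H^2$, the components of elements of $\mathcal M$ lie in $\mathcal M_\Delta$.

### 2.2 Time evolution

The following construction expresses the explicit formula of Gérard and Lenzmann [7], which goes back to [13], in the language of characteristic functions [12]. In this form it needs no decay.

The Toeplitz operator $T=\Pi_+U_0$ is a self-adjoint contraction on $\mathcal H^2$. Since $T\Psi_0h=\Psi_0\sigma_3h$, it preserves $\mathcal M$. Let $V=T|_{\mathcal M}$, and put $b(x)=(x-i)/(x+i)$ and $k(x)=\pi^{-1/2}(x+i)^{-1}$.

The orthogonal complement of $b\Psi_0\mathcal H^2$ equals both $k\mathbb C^2\oplus b\mathcal M$ and $\Psi_0k\mathbb C^2\oplus\mathcal M$. Hence

$$
W(e',v)=(e,u)\iff ke+bu=\Psi_0ke'+v \tag{2.2}
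$$

defines a unitary operator on $\mathbb C^2\oplus\mathcal M$. In the coordinates $(e',v)$ the operator $T$ acts as $\sigma_3\oplus V$, and $\langle Tbu,bu'\rangle=\langle Vu,u'\rangle$. We can therefore write

$$
W=\begin{pmatrix}D&C\\B&A\end{pmatrix},\qquad L:=W(\sigma_3\oplus V)W^*=\begin{pmatrix}G_0&\beta^*\\ \beta&V\end{pmatrix}.
$$

For $\operatorname{Im}z\ge0$ and $t\in\mathbb R$, define

$$
\zeta=b(z-tV),\quad p=C(1-\zeta A)^{-1},\quad \Psi(z,t)=D+p\zeta B,\quad G=G_0+p\zeta\beta. \tag{2.3}
$$

Appendix A.2 shows that $1-\zeta A$ is invertible, also for real $z$, so these functions are analytic in $(z,t)$. It also shows that, for $z\in\mathbb C_+$ and $e\in\mathbb C^2$, the equation

$$
(x-\bar z+tV)f=e-\Psi_0e' \tag{2.4}
$$

has exactly one solution $(f,e')\in\mathcal M\times\mathbb C^2$, and that $e'=\Psi(z,t)^*e$. In particular, $\Psi(\cdot,0)=\Psi_0$ and the construction commutes with translations.

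By definition,

$$
(1,\ p\zeta)\,W=(\Psi,\ p). \tag{2.5}
$$

Multiplying (2.5) by its adjoint, first directly and then with $\sigma_3\oplus V$ inserted, gives

$$
1=\Psi\Psi^*+p(1-\zeta\zeta^*)p^*,\qquad G+G^*-G_0=\Psi\sigma_3\Psi^*+pV(1-\zeta\zeta^*)p^*. \tag{2.6}
$$

For real $z$ the operator $\zeta$ is unitary, so $\Psi(\cdot,t)$ is meromorphic inner. Moreover, $G+G^*-G_0$ is the bounded harmonic extension of $U:=\Psi\sigma_3\Psi^*$. Taking its normal derivative gives $HU_x=i(G_z-G_z^*)$.

We now compute on the real line. The second components of $(1,p\zeta)=(\Psi,p)W^*$ and $(1,p\zeta)L=(\Psi\sigma_3,pV)W^*$ give

$$
(1-A\zeta)^{-1}B=\zeta^*p^*\Psi,\qquad (1-A\zeta)^{-1}\beta=\zeta^*(p^*U-Vp^*).
$$

Let $\gamma=2(1+(x-tV)^2)^{-1}$, so that $\zeta_x=i\gamma\zeta$ and $\zeta_t=-iV\gamma\zeta$. Put $Q=p\gamma p^*$ and $Q_1=pV\gamma p^*$. Since $d(p\zeta)=p\,d\zeta\,(1-A\zeta)^{-1}$, we obtain

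$$
\Psi_x=iQ\Psi,\qquad \Psi_t=-iQ_1\Psi,\qquad G_z=i(QU-Q_1). \tag{2.7}
$$

Thus $U_t=i[U,Q_1]$ and $HU_x=2Q_1-QU-UQ$. As $U^2=1$, it follows that $U_t=\frac i2[U,HU_x]$. This is (1.1) for $U=-\mathbf m\cdot\boldsymbol\sigma$.

Write $\Delta(z,t)=\det\Psi(z,t)$, with density $K(x,t)$. By (2.7), $K=\operatorname{tr}Q$ and $K_t+\partial_x\operatorname{tr}Q_1=0$. Also $-Q\le Q_1\le Q$ and $U_x=i[Q,U]$. Consequently

$$
|\mathbf m_x|\le K,\qquad \int_{x_1}^{x_2}K(x,t)\,dx\le\int_{x_1-|t|}^{x_2+|t|}K(x,0)\,dx. \tag{2.8}
$$

This proves part (a) of the next theorem. The other parts are proved in Appendix A.2.

**Theorem 2.2.** *Let $\Psi_0$ be meromorphic inner, and define $\mathbf m$ by $-\mathbf m\cdot\boldsymbol\sigma=\Psi\sigma_3\Psi^{-1}$.*

*(a) The field $\mathbf m$ is an $S^2$-valued real-analytic solution of (1.1) on $\mathbb R^2$ with initial datum (2.1). It is admissible at every time and satisfies (2.8).*

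*(b) The poles of $\mathbf m(\cdot,t)$ in $\mathbb C_+$ are zeros of $\Delta(\cdot,t)$. If $\Psi_0$ is minimal, every zero is a pole.*

*(c) If meromorphic inner functions $\Psi_0^n$ converge to $\Psi_0$ pointwise on $\mathbb R$, then $\Psi^n(\cdot,t)\to\Psi(\cdot,t)$ locally uniformly in $\mathbb C_+$. Every zero of $\Delta(\cdot,t)$ is a limit of zeros of $\Delta^n(\cdot,t)$, and every pole of $\mathbf m(\cdot,t)$ in $\mathbb C_+$ is a limit of poles of $\mathbf m^n(\cdot,t)$.*

**Remark 2.3.** For rational and trigonometric data, global existence is due to [7, 8]. Corollary 4.3 identifies our solutions with those of [3] and continues the latter through collisions of poles. Below, "pole at time $t$" refers to this global solution.

## 3 The region reached by the poles

From now on we assume that $K(x,0)\le K_0<\infty$. We also take $t>0$. This loses nothing, since replacing $\Psi_0$ by $\Psi_0\sigma_1$ replaces $\mathbf m(x,t)$ by $-\mathbf m(x,-t)$.

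### 3.1 Elimination of the spins

By (2.4), a point $\alpha\in\mathbb C_+$ is a zero of $\Delta(\cdot,t)$ if and only if

$$
(x-\bar\alpha+tV)f=e \tag{3.1}
$$

for some nonzero $f\in\mathcal M$ and some $e\in\mathbb C^2$. In that case $(x-\bar\alpha+tU_0)f=e+g$, where $g=t(U_0f-Vf)\in\mathcal H^2_-$. Both $f$ and $g$ are bounded because $K_0<\infty$.

Write $\Psi_0^*f=(\bar\psi_+,\bar\psi_-)$. This vector lies in $\mathcal H_-^2$, and $\Delta\Psi_0^*f\in\mathcal H^2$, so $\psi_\pm\in\mathcal M_\Delta$. Computing $(e+g)^*f$ gives the following condition, in which the spins no longer appear.

**Lemma 3.1.** *If $\Delta(\alpha,t)=0$, there are $\psi_\pm\in\mathcal M_\Delta$, not both zero, such that $\nu_\pm=|\psi_\pm|^2$ satisfy*

$$
E:=(x-\alpha+t)\nu_++(x-\alpha-t)\nu_-\in\mathcal H^2\cap\mathcal H^\infty. \tag{3.2}
$$

*Moreover, $\nu_++\nu_-=|f|^2$ with $f$ as in (3.1).*

### 3.2 The Pick matrix

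Let $\Delta$ be the finite Blaschke product with distinct zeros $a_1,\dots,a_N$. For $\lambda\in\mathbb C^N$ put

$$
P[\lambda]_{jk}=i\,\frac{\lambda_j+\bar\lambda_k}{a_j-\bar a_k}.
$$

Pick's theorem [11] states that $P[\lambda]$ is positive definite if and only if some $r\in\mathcal H^\infty$ with $\inf\operatorname{Re}r>0$ satisfies $r(a_j)=\lambda_j$ for all $j$.

Elements of $\mathcal M_\Delta$ have the form $\psi=\sum_k\xi_k/(z-\bar a_k)$. Regarding $\nu=|\psi|^2$ as a rational function, we have

$$
\operatorname{Re}\Big(2\pi i\sum_j\lambda_j\operatorname{Res}_{a_j}\nu\Big)=\pi\,\xi^*P[\lambda]\,\xi. \tag{3.3}
$$

Let $\Omega_t\subset\mathbb C_+$ be the union of the segments $a_j+[-t,t]$ and the set where (1.4) is not positive definite. It is relatively closed.

*No pole lies outside $\Omega_t$.* Suppose that $\alpha\notin\Omega_t$ is a pole, and put $\rho_j=\rho(a_j-\alpha)$. The residues of $E$ at the $a_j$ vanish, so

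$$
\rho_j\operatorname{Res}_{a_j}\nu_++\rho_j^{-1}\operatorname{Res}_{a_j}\nu_-=0.
$$

The matrices $P[(\rho_j)]$ and $P[(\rho_j^{-1})]$ are congruent, hence both positive definite. Summing over $j$ and using (3.3) forces $\psi_+=\psi_-=0$, a contradiction.

*Every $\alpha\in\Omega_t$ admits a nonzero solution of (3.2).* The functions $|\psi|^2$ with $\psi\in\mathcal M_\Delta$ are exactly the quotients of nonnegative polynomials of degree at most $2N-2$ by $\prod_j|x-a_j|^2$. Thus the pairs $(\nu_+,\nu_-)$ with $\int(\nu_++\nu_-)=1$ form a compact convex set.

Suppose that $(\operatorname{Res}_{a_j}E)_j$ never vanishes on this set. By separation, there are $c_j\in\mathbb C$ with $\operatorname{Re}(2\pi i\sum_jc_j\operatorname{Res}_{a_j}E)>0$ throughout it. Taking $\nu_-=0$ and then $\nu_+=0$, we see from (3.3) that both matrices $P[(c_j(a_j-\alpha\pm t))_j]$ are positive definite.

Let $r_\pm$ be the corresponding interpolants, and put $r=r_+^{1/2}r_-^{-1/2}$ with principal roots. Then $r$ is bounded, $\inf\operatorname{Re}r>0$, and

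$$
r(a_j)^2=\frac{a_j-\alpha+t}{a_j-\alpha-t}.
$$

Hence $\alpha$ lies on none of the segments and $r(a_j)=\rho(a_j-\alpha)$. Pick's theorem now gives $\alpha\notin\Omega_t$, a contradiction.

*Every nonzero solution of (3.2) comes from some $\Psi_0$.* Let $\varphi$ be the rational column with boundary values $(\bar\psi_+,\bar\psi_-)$, and let $\psi$ be the row $(\psi_+,\psi_-)$. Then $E=\psi(z-\alpha+t\sigma_3)\varphi$. Put $w_j=\operatorname{Res}_{a_j}\varphi$, so that

$$
\psi(a_j)(a_j-\alpha+t\sigma_3)w_j=0. \tag{3.4}
$$

If $w_j=0$, replace it by any nonzero solution of (3.4). Define

$$
\Psi_0=\Phi_N\cdots\Phi_1,\qquad \Phi_j(z)=1+\Big(\frac{z-a_j}{z-\bar a_j}-1\Big)P_j, \tag{3.5}
$$

where $P_j$ is the orthogonal projection onto the line through $(\Phi_{j-1}\cdots\Phi_1)(a_j)w_j$. Then $\det\Psi_0=\Delta$ and $\ker\Psi_0(a_j)=\mathbb Cw_j$. Thus $f=\Psi_0\varphi$ is a nonzero element of $\mathcal M$.

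The adjoint of $(x-\bar\alpha+tU_0)f$ is $\psi(x-\alpha+t\sigma_3)\Psi_0^{-1}$. The columns of $\operatorname{Res}_{a_j}\Psi_0^{-1}$ are multiples of $w_j$, so by (3.4) this rational function has no poles in $\mathbb C_+$. Therefore $(x-\bar\alpha+tU_0)f\in e+\mathcal H^2_-$, where $e=\lim_{x\to\infty}xf$. Subtracting $e$ and applying $\Pi_+$ gives (3.1), so $\Delta(\alpha,t)=0$.

Finally, (3.5) depends continuously on the $w_j$. If it is not minimal, then $\mathcal M$ contains a column of $\Psi_0$ multiplied by a nonzero scalar function in $\mathcal H^2_-$. That column must vanish at some $a_j$, so $w_j$ lies on a coordinate axis. An arbitrarily small change of the $w_j$ therefore makes $\Psi_0$ minimal.

By Theorem 2.2(b), the resulting datum has the form (1.2) with all spins nonzero. By Theorem 2.2(b,c), it has a pole near $\alpha$ at time $t$. We have proved the following.

**Theorem 3.2.** *Let $a_1,\dots,a_N\in\mathbb C_+$ be distinct, and let $t>0$. Consider all $S^2$-valued initial data (1.2) with these poles and nonzero spins. The closure in $\mathbb C_+$ of the set of their poles at time $t$ is exactly $\Omega_t$.*

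**Remark 3.3.** By rotation invariance, one may also fix $\mathbf m_\infty$. For $N=1$ the region is the segment $a_1+[-t,t]$, whose endpoints are not attained. For $N=2$, a point off the segments belongs to $\Omega_t$ if and only if

$$
\left|\frac{\rho_1-\rho_2}{\rho_1+\bar\rho_2}\right|\ge\left|\frac{a_1-a_2}{a_1-\bar a_2}\right|.
$$

## 4 Bounds independent of the soliton number

We return to general $\Delta$. Condition (3.2) forces $\nu_\pm$ to be small outside an interval when $\operatorname{Im}\alpha$ is small. Elements of $\mathcal M_\Delta$ can only be concentrated to a limited extent, and comparing these two facts gives (1.5).

### 4.1 Concentration on an interval

For $R>0$ let $\mathcal D=\mathbb C\setminus\{x\in\mathbb R:|x|\ge R\}$. Let $g_{\mathcal D}$ be its Green function, with singularity $-\log|z-s|$, and put

$$
\Gamma(z)=\frac1{2\pi}\int_{-R}^Rg_{\mathcal D}(z,s)K(s,0)\,ds.
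$$

For $K\equiv1$ this equals $\frac12(\operatorname{Re}\sqrt{R^2-z^2}-|\operatorname{Im}z|)$. Hence

$$
2\Gamma(x)\le K_0\sqrt{R^2-x^2}\qquad(|x|<R). \tag{4.1}
$$

We also set

$$
I_\pm(\nu)=\int_{|x|>R}\frac{|x\pm R|\,\nu(x)}{\sqrt{x^2-R^2}}\,dx.
$$

**Lemma 4.1.** *Every $\psi\in\mathcal M_\Delta$ satisfies*

$$
\int_{|x|<R}\frac{e^{-2\Gamma}|\psi|^2}{\sqrt{R^2-x^2}}\,dx\le\int_{|x|>R}\frac{|\psi|^2}{\sqrt{x^2-R^2}}\,dx, \tag{4.2}
$$

$$
|\psi(x)|^2\le\frac{R\,(1+e^{\Gamma(x)})^2}{4\pi(R^2-x^2)}\sqrt{\frac{R\mp x}{R\pm x}}\;I_\pm(|\psi|^2)\qquad(|x|<R). \tag{4.3}
$$

The proof is in Appendix A.3. These are inequalities of Bernstein–Walsh type. The precise constant in (4.3) comes from the two sides of the slits, as in Widom's treatment of extremal polynomials on arcs [14].

### 4.2 Heights of the poles

Let $\alpha$ be a zero of $\Delta(\cdot,t)$. After a translation, $\alpha=i\eta$. With $\nu=\nu_++\nu_-$ and $J=\nu_+-\nu_-$, we have $E=(x-i\eta)\nu+tJ$.

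Take $R>t$. The branch of $(z^2-R^2)^{-1/2}$ asymptotic to $1/z$ belongs to $\mathcal H^{3/2}$, and $E\in\mathcal H^3$. Their product therefore has integral zero. Its real part gives

$$
I:=\int_{|x|>R}\frac{|x|\nu+t\operatorname{sgn}(x)J}{\sqrt{x^2-R^2}}\,dx=\eta\int_{|x|<R}\frac{\nu}{\sqrt{R^2-x^2}}\,dx. \tag{4.4}
$$

In particular, $I>0$. Since $|J|\le\nu$, inequality (4.2) yields

$$
\int_{|x|<R}\frac{e^{-2\Gamma}\nu}{\sqrt{R^2-x^2}}\,dx\le\frac I{R-t}. \tag{4.5}
$$

Combining (4.1), (4.4) and (4.5), we find $\eta\ge(R-t)e^{-K_0R}$. The choice $R=t+1/K_0$ gives the first bound in (1.5).

For the second bound, rescale to $K_0=1$ and take $R=t+1/t$. The functions $\nu'_\pm=\frac12(\nu\pm tJ/R)$ are nonnegative combinations of $|\psi_+|^2$ and $|\psi_-|^2$. They satisfy

$$
\nu=\nu'_++\nu'_-,\qquad I=I_+(\nu'_+)+I_-(\nu'_-).
$$

By (4.1), (4.3) and Laplace's method,

$$
\int_{|x|\le R/2}\frac{\nu\,dx}{\sqrt{R^2-x^2}}\le(1+o(1))\,\frac{e^R\sqrt{2\pi R}}{4\pi R^2}\,I,
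$$

where the error depends only on $R$. By (4.1) and (4.5), the integral over $R/2<|x|<R$ is at most $te^{\sqrt3R/2}I$, which is negligible in comparison. Inserting both estimates in (4.4) and cancelling $I$ gives

$$
\eta\ge(1-o(1))\sqrt{8\pi}\,t^{3/2}e^{-t}.
$$

Appendices A.4–A.6 prove that this is optimal and establish the gradient estimates. The outcome is the following theorem, in which $d(t)$ denotes the infimum of the heights of the poles of $\mathbf m(\cdot,t)$ in $\mathbb C_+$.

**Theorem 4.2.** *(a) Let $\mathbf m$ be a solution from Theorem 2.2 with $K(\cdot,0)\le K_0$, where $0<K_0<\infty$. Put $\tau=K_0|t|$. For all $t\in\mathbb R$,*

$$
K_0\,d(t)\ge e^{-1-\tau},\qquad \|\mathbf m_x(\cdot,t)\|_\infty\le2K_0\big(1+\tau e^{1+\tau}\big).
$$

*Moreover, $K_0\,d(t)\ge(1-o(1))\sqrt{8\pi}\,\tau^{3/2}e^{-\tau}$ as $\tau\to\infty$, with an error depending only on $\tau$.*

*(b) For every $\varepsilon>0$ and all sufficiently large $t$, there is a datum (1.2) with $N=\lceil t^2\rceil$ and $\sup K(\cdot,0)<1$ such that*

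$$
d(t)\le(1+\varepsilon)\sqrt{8\pi}\,t^{3/2}e^{-t}.
$$

*(c) There is a single solution with $K(\cdot,0)\le1$ such that, as $t\to+\infty$,*

$$
d(t)\sim\sqrt{8\pi}\,t^{3/2}e^{-t},\qquad \|\mathbf m_x(\cdot,t)\|_\infty=e^{t+O(\log t)}.
$$

**Corollary 4.3.** *Consider initial data as in [3, Theorem 2.1 or 3.1], with nonzero spins. On the whole interval of existence of the spin CM equations, conditions (i) and (ii) hold, the solution of [3] equals that of Theorem 2.2, and the poles obey (1.5). In the periodic case, the sum defining $K$ includes all periodic images of the poles.*

The proof is in Appendix A.6.

## 5 Discussion

We have replaced the hypothesis that the poles stay in $\mathbb C_+$ by an exact description of where they can go, and by an asymptotically optimal bound that survives the limit $N\to\infty$. Both come from the scalar condition (3.2). Several questions are not settled here.

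1. Theorem 3.2 concerns finitely many poles on the line. It would be useful to know the exact region when both poles and spins are required to be periodic.

2. Our upper and lower bounds for the gradient have the same exponent but differ by a power of $t$. We have not determined the optimal power.

3. The positivity of $\nu_\pm$ uses that $\mathbf m$ is real. The complex-valued solutions in the appendix of [3] are not covered.

## A Proofs

### A.1 Factorization of the initial data

The spaces $\mathcal E_\pm=\{f\in\mathcal H^2:U_0f=\pm f\}$ are closed and invariant under multiplication by $\mathcal H^\infty$. They contain $\Delta(1\pm U_0)\mathcal H^2\neq0$, and their elements take values pointwise in a line. By the Beurling–Lax theorem, $\mathcal E_\pm=\Psi_\pm\mathcal H^2$ for bounded analytic columns $\Psi_\pm$ of length one almost everywhere. The matrix $\Psi_0=(\Psi_+,\Psi_-)$ is unitary almost everywhere, satisfies (2.1), and is minimal.

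Let $\delta=\det\Psi_0$. Since $\Delta(1+U_0)\mathcal H^2\subset\Psi_+\mathcal H^2$, we have $\Delta\Psi_+^*\in\mathcal H^\infty$. By Cramer's rule, this says that $(\Delta/\delta)\Psi_-\in\mathcal H^\infty$. Hence $(\Delta/\delta)k\Psi_-\in\mathcal E_-=\Psi_-\mathcal H^2$, and $\delta$ divides $\Delta$. It follows that $\Psi_0^{-1}$ is locally bounded near $\mathbb R$, so $\Psi_0$ continues analytically across $\mathbb R$ by reflection.

For any factorization (2.1), an element of $\mathcal E_\pm$ orthogonal to $\Psi_\pm\mathcal H^2$ lies in $\mathcal M$. Minimality therefore forces $\mathcal E_\pm=\Psi_\pm\mathcal H^2$, which determines each column up to a phase. ∎

### A.2 Details for Theorem 2.2

**Invertibility.** For $z\in\mathbb C_+$ we have $\|\zeta\|<1$, so let $z$ be real.

The operator $A$ is the compression of $\bar b$ to $\mathcal M$, and $\bar b-1$ vanishes at infinity. Weakly null sequences in $\mathcal M$ tend to zero pointwise and are locally bounded on $\mathbb R$. Hence $A-1$ is compact. Since $1-\zeta$ is invertible, $1-\zeta A$ is Fredholm of index zero.

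We show that the finite-dimensional space $\mathcal N=\ker(1-A^*\zeta^*)$ is trivial, adapting the exclusion of real eigenvalues in [7]. For $v\in\mathcal N$, unitarity of $W$ and $\zeta$ gives $W(0,v)=(0,\zeta^*v)$. Applying $L$ gives

$$
W(0,Vv)=(\beta^*\zeta^*v,\ \zeta^*Vv).
$$

Comparison of norms shows that the first component vanishes, so $Vv\in\mathcal N$. If $\mathcal N\ne0$, it therefore contains an eigenvector $v$ of $V$. Then $\zeta^*v=cv$ for a constant $c$, and (2.2) gives $cbv=v$. This is impossible.

**Equation (2.4).** The adjoint of (2.5) says that $v=p^*e$ and $e'=\Psi^*e$ solve

$$
ke+b\zeta^*v=\Psi_0ke'+v. \tag{A.1}
$$

This solution is unique, because (A.1) implies $(1-A^*\zeta^*)v=C^*e$. The substitution $f=-2i\sqrt\pi\,(\bar z-tV-i)^{-1}v$ transforms (A.1) into (2.4).

At $t=0$, equation (2.4) is solved by $e'=\Psi_0(z)^*e$ and the reproducing kernel $f=(e-\Psi_0e')/(x-\bar z)$. Thus $\Psi(\cdot,0)=\Psi_0$. The same substitution gives, for every polynomial $\phi$,

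$$
e^*p\,\phi(V)(1-\zeta\zeta^*)p^*e=\frac{\operatorname{Im}z}{\pi}\langle\phi(V)f,f\rangle. \tag{A.2}
$$

**Part (b).** The first assertion is clear. Suppose that $\Delta(\alpha,t)=0$ but $U=\Psi\sigma_3\Psi^{-1}$ is analytic at $\alpha$. Since $U\Psi=\Psi\sigma_3$, the kernel of $\Psi(\alpha,t)$ contains some $e\neq0$ with $\sigma_3e=\pm e$.

Put $u=(1-A\zeta)^{-1}Be$ at $z=\alpha$. Then $W(e,\zeta u)=(0,u)$, so

$$
\|u\|^2=|e|^2+\|\zeta u\|^2,\qquad \langle Vu,u\rangle=\pm|e|^2+\langle V\zeta u,\zeta u\rangle.
$$

Hence $u\ne0$ and $\langle(1\mp V)(1-\zeta^*\zeta)u,u\rangle=0$. The operator $1-\zeta^*\zeta$ is a strictly positive function of $V$, so $Vu=\pm u$. Since $U_0$ is unitary, this implies $U_0u=\pm u$. Thus $\Psi_0$ is not minimal.

**Part (c).** Regard $\zeta$ as the function $b(z-tT)$ on all of $\mathcal H^2$, and let $P_{\mathcal M}=1-\Psi_0\Pi_+\Psi_0^*$. By (A.1),

$$
v=\sum_{l\ge0}(P_{\mathcal M}b\zeta^*)^lP_{\mathcal M}ke.
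$$

This series converges uniformly in $\Psi_0$, since $\|\zeta\|\le\max_{|s|\le1}|b(z-ts)|<1$. Pointwise convergence of $\Psi_0^n$ gives strong convergence of the corresponding $P_{\mathcal M}$, $T$ and $\zeta^*$. Thus $v$ converges, and by (A.1) so does $e'$.

Montel's theorem makes the convergence locally uniform, and Hurwitz's theorem gives the statement about zeros. Finally, $\mathbf m^n(\cdot,t)\to\mathbf m(\cdot,t)$ uniformly on small circles around a pole of the limit. Hence $\mathbf m^n(\cdot,t)$ must have a pole inside each such circle for large $n$. ∎

### A.3 Proof of Lemma 4.1

On $(-R,R)$, the Laplacians of $\Gamma$ and $\log^+|\Delta|$ are $-K\,dx$ and $K\,dx$, respectively. Their sum is therefore harmonic in the simply connected domain $\mathcal D$, apart from logarithmic singularities at the poles of $\Delta$. Write this sum as $-\log|\Theta|$, with $\Theta$ analytic in $\mathcal D$.

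Then $|\Theta|\le1$, with $|\Theta|=1$ on the slits and $|\Theta|=e^{-\Gamma}$ on $(-R,R)$. Since $\psi$ is bounded in the upper half plane and $\psi/\Delta$ in the lower one, $\Theta\psi$ is bounded and analytic in $\mathcal D$.

The map $z=R(q^2+1)/(q^2-1)$ takes $\operatorname{Im}q>0$ conformally onto $\mathcal D$. The real $q$-axis covers the slits twice, and $x\in(-R,R)$ corresponds to $q=iy$ with $y^2=(R+x)/(R-x)$. Moreover,

$$
\frac{|dz|}{|z^2-R^2|^{1/2}}=\frac{2\,|dq|}{|q^2-1|}.
$$

In the variable $q$, consider

$$
h=\Theta\psi\sqrt{\frac2{q^2-1}},\qquad F=\frac{2\sqrt R\,q}{q^2-1}\,\psi. \tag{A.3}
$$

Both $h$ and $\Theta F$ lie in the Smirnov class and have square-integrable boundary values, so they belong to $\mathcal H^2$. The Fejér–Riesz inequality $\int_0^\infty|h(iy)|^2dy\le\frac12\|h\|^2$ is exactly (4.2).

The function $F$ is odd on the real axis, and $\|F\|^2=2I_+(|\psi|^2)$. Its components $F_+\in\mathcal H^2$ and $F_-\in\mathcal H^2_-$ therefore each have squared norm $I_+(|\psi|^2)$. Also, $\Theta F_-=\Theta F-\Theta F_+$ belongs to $\mathcal H^2$.

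Apply the bound $|u(iy)|^2\le\|u\|^2/(4\pi y)$ to $u=F_+$ and $u=\Theta F_-$. This gives

$$
|F(iy)|^2\le\frac{(1+e^{\Gamma(x)})^2}{4\pi y}\,I_+(|\psi|^2).
$$

Since $|F(iy)|^2=|\psi(x)|^2(R^2-x^2)/R$, we obtain (4.3) with the upper signs. The lower signs follow by reflecting $x$. ∎

### A.4 Extremal multi-solitons

We prove Theorem 4.2(b). Let $N=\lceil t^2\rceil$, choose distinct $y_j\in(2N,2N+1)$, and apply the notation of Appendix A.3 to

$$
\Delta(z)=\prod_{j=1}^N\frac{z-iy_j}{z+iy_j},\qquad R=t.
$$

Here $K=1-O(t^{-2})$ on $(-t,t)$. Hence $2\Gamma(x)=t-x^2/(2t)+o(1)$, uniformly for $|x|\le t^{3/5}$. As a function of $q$, $\Theta$ is a finite Blaschke product whose simple zeros correspond to $z=-iy_j$.

Set

$$
F_-(q)=\frac{\Theta(q)^{-1}-\overline{\Theta(i)}}{q+i},\qquad F(q)=F_-(q)-F_-(-q).
$$

The function $\Theta F_-$ is the orthogonal projection of $1/(q+i)$ onto $\mathcal M_\Theta$. Thus $F_-\in\mathcal H^2_-$ and $\|F_-\|^2\le\pi$.

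Define $\psi$ by (A.3). It is even in $q$, hence rational in $z$. It vanishes at $z=\infty$ and has at most simple poles, located at the $-iy_j$. Therefore $\psi\in\mathcal M_\Delta$ and $I_+(|\psi|^2)\le\pi$.

For $|x|\le t^{3/5}$ we have $y=1+o(1)$ and $|F_-(-iy)|=O(1)$. Thus $|F(iy)|=(\frac12+o(1))e^{\Gamma(x)}$, and

$$
\int_{|x|\le t^{3/5}}|\psi|^2dx=(1+o(1))\,\frac{e^t\sqrt{2\pi t}}{4t}. \tag{A.4}
$$

Now take $0<\eta\le1$ and initial poles $a_j=i(y_j+\eta)$. Their density is at most $\sum_j2/y_j<1$. Suppose that $i\eta\notin\Omega_t$. By Pick's theorem and a vertical translation, there is a bounded analytic function $r$ on $\operatorname{Im}z>-\eta$ with $\operatorname{Re}r>0$ and $r(iy_j)=\rho(iy_j)$. The residue theorem gives

$$
\int_{\mathbb R}\operatorname{Re}r\,|\psi|^2dx=\int_{\mathbb R}\operatorname{Re}\rho(x+i0)\,|\psi|^2dx=I_+(|\psi|^2)\le\pi. \tag{A.5}
$$

The functions $(r-1)/(r+1)$ and $(\rho-1)/(\rho+1)$ are bounded by one on $\mathbb C_+$ and agree at the zeros of $\Delta$. Their difference is therefore at most $2|\Delta|$. For $Y=t^{3/4}$ we have $|\Delta(iY)|\le e^{-Y/2}$ and $\rho(iY)=(Y-it)/\sqrt{Y^2+t^2}$. Hence $\operatorname{Re}r(iY)=(1+o(1))Y/t$.

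Harnack's inequality in $\operatorname{Im}z>-\eta$ now gives, for $|x|\le t^{3/5}$,

$$
\operatorname{Re}r(x)\ge\operatorname{Re}r(iY)\,\frac{\eta(Y+\eta)}{x^2+(Y+2\eta)^2}=(1+o(1))\frac\eta t.
$$

Together with (A.4) and (A.5), this implies $\eta\le(1+o(1))\sqrt{8\pi}\,t^{3/2}e^{-t}$.

Consequently, for large $t$ and $\eta=(1+\varepsilon/2)\sqrt{8\pi}\,t^{3/2}e^{-t}$, we have $i\eta\in\Omega_t$. Theorem 3.2 supplies the required spins. ∎

### A.5 A single extremal solution

Let $\mathcal S$ be the set of products (3.5), of all degrees, with $\sup K<1$. For each degree, choose a countable subset that is dense in the parameters $(a_j,w_j)$. List the chosen products as $\Psi^{(1)},\Psi^{(2)},\dots$, repeating each infinitely often.

Each product tends to $1$ at infinity, and its density tends to zero. Starting with $x_0=0$, we can therefore choose $x_n>x_{n-1}$ so large that:

- $\sum_{l\le n}K^{(l)}(x-x_l)$ has supremum less than one;
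- $\|\Psi^{(n)}(z-x_n)-1\|\le2^{-n}$ for $|z|\le x_{n-1}+n$;
- $\|\prod_{l<n}\Psi^{(l)}(z-x_l)-1\|\le2^{-n}$ for $|z-x_n|\le n$.

The ordered product $\Psi_0(z)=\prod_n\Psi^{(n)}(z-x_n)$ converges to a meromorphic inner function with $K\le1$. Also, $\Psi_0(\cdot+x_n)-\Psi^{(n)}\to0$ locally uniformly on $\mathbb R$. Thus every element of $\mathcal S$ is a pointwise limit of translates of $\Psi_0$.

By Theorem 2.2(c), at each time the value of $d(t)$ for $\Psi_0$ is at most its value for any element of $\mathcal S$. The examples of Appendix A.4 belong to $\mathcal S$. Together with the lower bound of Section 4.2, this proves the assertion about $d(t)$ in Theorem 4.2(c). ∎

### A.6 Gradient bounds and the spin CM equations

**Upper bound.** Put $\eta_0=K_0^{-1}e^{-1-\tau}$. By Section 4.2, all zeros of $\Delta(\cdot,t)$ have height at least $\eta_0$. The formula for the density then gives $|K_x|\le K/\eta_0$. Using (2.8),

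$$
\eta_0K(x,t)\le\int_{x-\eta_0}^{x+\eta_0}K(s,t)\,ds\le2K_0(\eta_0+|t|).
$$

Since $|\mathbf m_x|\le K$, this completes Theorem 4.2(a).

**Lower bound.** Let $K_0=1$, let $t$ be large, and suppose that $\Delta(\cdot,t)$ has a zero of height $\eta\le e^{-0.9t}$. We show that

$$
\Lambda:=\|\mathbf m_x(\cdot,t)\|_\infty\ge\frac{\pi}{24\eta}.
$$

Applied to the solution of Appendix A.5, this completes Theorem 4.2(c).

Translate the zero to $\alpha=i\eta$, and normalize (3.1) by $|e|=1$. Equations (2.6) and (A.2) give $\eta\|f\|^2=\pi$.

Use (4.4) and (4.5) with $R=t+1$. The part of the last integral in (4.4) over $R/2<|x|<R$ is at most $e^{\sqrt3R/2}I$. Since $\eta e^{\sqrt3R/2}\to0$, it follows that $I=O(\eta\|f\|^2/R)$. Also $\sqrt{x^2-R^2}\le\sqrt{2R}\,(|x|-t)$ for $|x|>R$. Therefore

$$
\int_{|x|>R/2}|f|^2dx\le\big(Re^{\sqrt3R/2}+\sqrt{2R}\big)I=o(\|f\|^2).
$$

By (3.1), the norm of $Vf$ on $|x|\le R/2$ is at most $(\frac12+o(1))\|f\|$. Hence

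$$
\|Vf\|^2=\langle Vf,U_0f\rangle\le\big(\tfrac12+o(1)\big)\|f\|^2.
$$

For $Z=p(1-V^2)(1-\zeta\zeta^*)p^*$, equation (A.2) now gives $e^*Z(\alpha)e\ge\frac13$.

On the other hand, (2.5) gives $(1,p\zeta)(1-L^2)(1,p\zeta)^*=p(1-V^2)p^*$. Expanding the left side, we find

$$
GG^*+Z=1-\beta^*\beta-p\zeta V\beta-(p\zeta V\beta)^*.
$$

Thus $GG^*+Z$ is nonnegative and harmonic. The function $Z$ is bounded and vanishes on $\mathbb R$. Since $G+G^*$ is bounded, $G(iy)=O(\log y)$ as $y\to\infty$. Hence $GG^*+Z$ is the Poisson integral of $GG^*$.

It follows that $e^*Z(\alpha)e$ is the variance of $G^*e$ with respect to harmonic measure at $\alpha$. Analytic and anti-analytic functions of mean zero are orthogonal for this measure, so that variance is at most the variance of $Ue$. Consequently

$$
\frac13\le\frac\eta\pi\int_{\mathbb R}\frac{\min(4,\Lambda^2x^2)}{x^2+\eta^2}\,dx\le\frac{8\eta\Lambda}\pi,
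$$

as claimed.

**Proof of Corollary 4.3.** For $0\le y\le\eta_0/2$, estimating the Blaschke factors individually gives $-\log|\Delta(x+iy,t)|\le4yK(x,t)$. Hence the solution of Theorem 2.2 is bounded in a strip around $\mathbb R$, locally uniformly in $t$. All its $x$-derivatives are therefore bounded.

The operator $H\partial_x$ acts continuously on the space of functions with all derivatives bounded. We may thus differentiate (1.1) repeatedly in time, and all Taylor coefficients at $t=0$ are determined by the initial datum. The same holds for the solution of [3] while its poles remain in $\mathbb C_+$. Both solutions are analytic in $t$, so they agree on that interval.

The equation for $\mathbf s_j$ is linear in $\mathbf s_j$, so no spin vanishes. Each $a_j(t)$ is therefore a pole of $\mathbf m(\cdot,t)$ and obeys (1.5). By continuity, no $a_j$ can leave $\mathbb C_+$ while the spin CM solution exists. ∎
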